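\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\setminus}{\smallsetminus}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ql}{\mathbb{Q}_\ell}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\res}{res}
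\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\length}{length}

\begin{document}
\title{The Dao--Kurano Conjecture in Higher $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We extend Hochster's theta pairing to the higher $G$-theory of an isolated hypersurface singularity of dimension $d$ over a field $k$. The extended pairing takes values in $K_*(k)$. Over number fields, we show that the vanishing predicted by Dao and Dao--Kurano holds in every degree, up to torsion. Over any finitely generated field, we show that pairing a module $M$ with a class of degree $j\ge 1$ gives an element with trivial $\ell$-adic Chern character when $2\dim M\le d+1-j$. This bound cannot be relaxed for any $j\ge 2$.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Let $k$ be a field, $Q=k[x_0,\dots,x_d]$, $\m=(x_0,\dots,x_d)$, and $0\ne f\in\m$. Put $A=Q_\m/(f)$. Throughout, we assume that $d\ge2$ and that the punctured spectrum $U$ of $A$ is essentially smooth over $k$. For finitely generated $A$-modules $M$ and $N$, Hochster \cite{Ho} defined
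$$\theta(M,N)=\length\Tor^A_{2r}(M,N)-\length\Tor^A_{2r+1}(M,N),\qquad r\gg0.$$

Dao \cite{Dao} conjectured that $\theta=0$ when $d$ is even. This was proved for graded rings by Moore--Piepmeyer--Spiroff--Walker \cite{MPSW}, in characteristic zero by Buchweitz--van Straten \cite{BvS} and Polishchuk--Vaintrob \cite{PV}, and in positive characteristic, under a smoothness hypothesis, by Walker \cite{Wa}. Dao--Kurano \cite{DK} conjectured that $\theta(M,-)=0$ when $2\dim M\le d$. Brown \cite{Br} proved this over $\mathbb C$ by comparing Adams weights with the cohomology of the Milnor fiber.

These results concern a pairing $G_0(A)\otimes G_0(A)\to K_0(k)$, which is the degree zero part of a pairing on all of $G_*(A)$. We ask how much of the vanishing survives in higher degrees. To define the pairing, put $V=\Spec Q_\m[1/f]$ and consider the boundary maps
$$\partial\colon K_{i+1}(V)\to G_i(A),\qquad \partial_\m\colon K_{i+1}(U)\to K_i(k)$$
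of the localization sequences. The pushforward $G_i(A)\to K_i(Q_\m)$ is zero by Quillen's proof of Gersten's conjecture \cite[\S7]{Qu}, so $\partial$ is onto. We write $\{u\}\in K_1$ for the class of a unit $u$.

\begin{defn}\label{def}
Let $\alpha\in G_i(A)$ and $\beta\in G_j(A)$, and choose $\tilde\alpha\in K_{i+1}(V)$ with $\partial\tilde\alpha=\alpha$. The \emph{higher theta pairing} attached to $f$ is
$$\theta_{i,j}(\alpha,\beta)=\partial_\m\Bigl(\partial\bigl(\{f\}\tilde\alpha\bigr)\big|_U\cdot\beta|_U\Bigr)\in K_{i+j}(k).$$
\end{defn}

The choice of $\tilde\alpha$ does not matter. Two choices differ by the restriction of some $\gamma\in K_{i+1}(Q_\m)$. The arguments of $\partial_\m$ then differ by $\pm(\gamma\beta)|_U$, and $\partial_\m$ kills every class that extends to $G_*(A)$. The formula is taken from Walker's $K$-theoretic description of $\theta$ in \cite{Wa}, according to which $\theta_{0,0}=\pm\theta$. We use that identity only to interpret our results in degree zero.

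Let $\ell$ be a prime different from the characteristic of $k$. The Chern character maps $K_r(k)$ to the sum $\bigoplus_wH^{2w-r}(k,\Ql(w))$ of continuous Galois cohomology groups. We write $\ch^s$ for its component in cohomological degree $s$. Our main result is the following.

\begin{thm}\label{main}
Assume that $k$ is finitely generated over its prime field. Let $\alpha\in G_i(A)$ and $\beta\in G_j(A)$, and let $M$ be a finitely generated $A$-module.
\begin{enumerate}
\item If $j\ge1$ and $2\dim M\le d+1-j$, then $\ch\theta_{0,j}([M],\beta)=0$.
\item The classes $\ch^0\theta_{i,j}(\alpha,\beta)$ and $\ch^1\theta_{i,j}(\alpha,\beta)$ vanish in each of the following cases:
\begin{enumerate}
\item $d$ is even;
\item $i=0$ and $\alpha=[M]$, where $2\dim M\le d$;
\item $i\ge1$ and $j\ge1$.
\end{enumerate}
\end{enumerate}
\end{thm}

Where the Chern character is known to be injective modulo torsion, this gives vanishing in $K$-theory itself.

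\begin{cor}\label{cor}
Let $k$ be any field, and suppose that one of \textup{(a)}, \textup{(b)}, \textup{(c)} holds. If $k$ is algebraic over $\Q$, or if $i+j\le1$, then $\theta_{i,j}(\alpha,\beta)$ is torsion.
\end{cor}

Thus, over a number field, both conjectures hold rationally in all degrees. Over larger fields they do not, and the dependence on $j$ in Theorem~\ref{main}(1) is necessary.

\begin{thm}\label{sharp}
For every $j\ge2$ there exist a finitely generated field $k$ of characteristic zero, a ring $A$ as above, a module $M$ with $2\dim M=d+2-j$, and a class $\beta\in G_j(A)$ such that $\ch^j\theta_{0,j}([M],\beta)\ne0$. One may take $d=j$.
\end{thm}

Taking $j=2$ shows that Corollary~\ref{cor} fails for $i+j=2$ over general fields, even when (a) and (b) both hold.

\begin{rem}
For $j\ge2$ and a general field, Theorem~\ref{main}(1) concerns only the Chern character. We do not prove that $\theta_{0,j}([M],\beta)$ is itself torsion. We also make no claim of novelty for $i=j=0$, which is the subject of the papers cited above.
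\end{rem}

Like Brown's argument, ours rests on the fact that the singularity has cohomology in very few degrees. In higher $K$-theory a class whose degree is too large need not vanish. Instead, it is pushed into higher Galois cohomology, and the proof keeps track of how far. This use of the Hochschild--Serre filtration follows Beilinson and Bloch; see \cite{Ja}. For smooth projective varieties, the analogue of the case $i+j=1$ appears in Bloch's construction of biextensions \cite{Bl}. The examples use toric symbols of the kind studied by Doran--Kerr \cite{DoKe}.

Section~\ref{chern} collects the properties of the Chern character that we need, and Section~\ref{link} describes the cohomology of the singularity. Section~\ref{compat} expresses $\theta_{i,j}$ in terms of that cohomology. Theorem~\ref{main} and Corollary~\ref{cor} are proved in Section~\ref{proof}, and Theorem~\ref{sharp} in Section~\ref{examples}.

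\section{Chern characters and Adams operations}\label{chern}

The material in this section is standard. Cohomology means continuous $\ell$-adic cohomology, and we use the six operations on constructible $\Ql$-complexes \cite{BS}. For a quasi-projective $k$-scheme $Y$, let $\omega_Y$ be the dualizing complex. If $Y$ is smooth of dimension $e$, then $\omega_Y=\Ql(e)[2e]$.

For smooth $Y$ there is a natural, multiplicative Chern character
$$\ch\colon K_r(Y)\to\bigoplus_wH^{2w-r}(Y,\Ql(w)).$$
Up to sign, it sends $\{u\}$ to the Kummer class $[u]\in H^1(Y,\Ql(1))$. For arbitrary $Y$ there is a Riemann--Roch transformation
$$\tau\colon G_r(Y)\to\bigoplus_eH^{-2e-r}(Y,\omega_Y(-e))$$
with the following properties:
\begin{itemize}
\item $\tau$ commutes with open restriction and closed pushforward, and, up to sign, with the boundary maps of localization sequences;
\item if $Y$ is smooth, $\tau$ is the product of $\ch$ with the Todd class of $Y$.
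\end{itemize}
See \cite{Gi}, or \cite{De} for a construction from a map of motivic spectra.

If $Z$ has dimension $e_0$, then $\omega_Z$ lies in degrees $\ge-2e_0$. Consequently:
\begin{equation}\label{support}
\text{if $\mathcal M$ is a coherent sheaf, the components of $\tau[\mathcal M]$ with $e>\dim\mathcal M$ vanish.}
\end{equation}

The component of $\ch$ of weight $w$ factors through the eigenspace on which the Adams operation $\psi^p$ acts by $p^w$. For a field $k$, this eigenspace of $K_r(k)\otimes\Q$ is zero when $w>r$ \cite{So85}. Since $s=2w-r$, we obtain
\begin{equation}\label{adams}
\ch^s=0\text{ on }K_r(k)\text{ whenever }s>r.
\end{equation}

\section{The cohomology of the singularity}\label{link}

In this section and the next, $k$ is finitely generated. Choose an affine open neighborhood $X$ of the origin in $\Spec Q$ such that $Y=X\cap\{f=0\}$ is smooth away from the origin. We reuse the letters $U$ and $V$ for $Y\setminus\{0\}$ and $X\setminus Y$. After shrinking $X$, any finite set of the $K$-theory classes in Definition~\ref{def} is defined on these schemes.

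\subsection{Three complexes}
Let $u\colon U\to Y$ and $v\colon V\to X$ be the inclusions. Restricting to the origin gives three complexes on $\Spec k$:
$$\cV=(Rv_*\Ql)|_0,\qquad \cL=(Ru_*\Ql)|_0,\qquad \cB=\bigl(\omega_Y(-d)[-2d]\bigr)|_0.$$
The first two carry cup products. Over $\mathbb C$, they correspond to the cohomology of the total space of the Milnor fibration and of the link. The localization triangles for $Y\subseteq X$ and $\{0\}\subseteq Y$ give exact triangles
\begin{gather}
\Ql\longrightarrow\cV\xrightarrow{\ \res\ }\cB(-1)[-1],\label{tri1}\\
\cB\longrightarrow\cL\xrightarrow{\ \tr\ }\Ql(-d)[1-2d].\label{tri2}
\end{gather}
We write $\mathcal H^q(\cB)$ for the cohomology sheaves of $\cB$. They are representations of the absolute Galois group of $k$.

\begin{prop}\label{cohomology}
One has $\mathcal H^0(\cB)=\Ql$, and $\mathcal H^q(\cB)=0$ for all other $q<d-1$. If $2a>d-1$, then $\mathcal H^{d-1}(\cB)(a)$ has no nonzero Galois invariants.
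\end{prop}

\begin{proof}
By \eqref{tri2}, $\mathcal H^q(\cB)=\mathcal H^q(\cL)$ for $q<2d-1$, so we may work with $\cL$. Since $v$ is an affine open immersion, $v_!\Ql[d+1]$ is perverse \cite[4.1.3]{BBD}. The triangle
$$\Q_{\ell,Y}[d]\to v_!\Ql[d+1]\to\Q_{\ell,X}[d+1]$$
shows that $\Q_{\ell,Y}[d]$ lies in nonnegative perverse degrees. Hence $H^q_{\{0\}}(Y_{\bar k},\Ql)=0$ for $q<d$. The first assertion follows from the long exact sequence of local cohomology.

Because $U$ is smooth, the intersection complex of $Y$ is $\tau_{\le-1}(Ru_*\Ql[d])$. Its stalk at the origin in degree $-1$ is $\mathcal H^{d-1}(\cL)$. Over a finite field, the intersection complex is pure of weight $d$ by Gabber's theorem \cite[5.3.2]{BBD}, so this stalk has weights at most $d-1$.

For general $k$, spread $Y$ and the origin out over an integral scheme $S$ of finite type over $\Z[1/\ell]$ with function field $k$. After shrinking $S$, the family $U$ is smooth over $S$. By generic base change \cite[Th.\ finitude]{SGA}, we may also assume that $\mathcal H^{d-1}(\cL)$ extends to a lisse sheaf whose formation commutes with restriction to closed points. If $2a>d-1$, the Frobenius at such a point acts on $\mathcal H^{d-1}(\cL)(a)$ with negative weights. It therefore has no nonzero fixed vector.
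\end{proof}

\subsection{Constant classes}
By Proposition~\ref{cohomology} there is a map $\Ql=\tau_{\le0}\cB\to\cB$. Its composite with $\cB\to\cL$ is the unit of $\cL$.

\begin{defn}
A class in $H^m(k,\cB(a))$ is \emph{constant} if it comes from $H^m(k,\Ql(a))$.
\end{defn}

\begin{lem}\label{constant}
Every class in $H^m(k,\cB(a))$ is constant if $m<d-1$, or if $m=d-1<2a$.
\end{lem}

\begin{proof}
The cone of $\Ql\to\cB$ is $\tau_{\ge d-1}\cB$. The group $H^m(k,\tau_{\ge d-1}\cB(a))$ is zero for $m<d-1$. For $m=d-1$ it is the space of invariants of $\mathcal H^{d-1}(\cB)(a)$. Apply Proposition~\ref{cohomology}.
\end{proof}

For $x\in H^m(k,\cB(a))$ and $y\in H^{m'}(k,\cB(b))$, map both classes to $\cL$ and set
$$\langle x,y\rangle=\tr(x\cup y)\in H^{m+m'+1-2d}(k,\Ql(a+b-d)).$$
The unit $f$ on $V$ has a class $[f]\in H^1(k,\cV(1))$. For $\xi\in H^m(k,\cV(a))$, set
$$\spe(\xi)=\res([f]\cup\xi)\in H^m(k,\cB(a)).$$

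\begin{lem}\label{kill}
\leavevmode
\begin{enumerate}
\item If $x$ or $y$ is constant, then $\langle x,y\rangle=0$.
\item If $\res(\xi)$ is constant, then so is $\spe(\xi)$.
\end{enumerate}
\end{lem}

\begin{proof}
Up to sign, $\tr$ and $\res$ are linear over $H^*(k,\Ql(*))$.

(1) If $x$ comes from $c\in H^m(k,\Ql(a))$, then $\langle x,y\rangle=\pm c\cup\tr(y)$. This is zero by \eqref{tri2}, since $y$ comes from $\cB$. The case of $y$ is the same.

(2) The function $f$ vanishes to order one along $U$, so $\res[f]=\pm1$ in $H^0(k,\cB)=\Ql$. By \eqref{tri1}, we can therefore write $\xi=c'+c''\cup[f]$, where $c'$ and $c''$ come from the cohomology of $k$. The class $[f]$ has odd degree and the coefficients are rational, so $[f]\cup[f]=0$. Hence $\spe(\xi)=\pm c'$.
\end{proof}

\section{Compatibility with the theta pairing}\label{compat}

Let $\alpha\in G_i(A)$. Restricting $\tau(\alpha)$ to the origin gives classes
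$$\alpha^a\in H^{2a-i}(k,\cB(a)),\qquad a\in\Z,$$
where $\alpha^a$ is the component with $e=d-a$. Define
$$\nu(\alpha)=\inf\{\,2a-i-(d-1)\ :\ \alpha^a\text{ is not constant}\,\},$$
with $\inf\emptyset=\infty$.

\begin{lem}\label{nu}
One always has $\nu(\alpha)\ge0$. If $i\ge1$ or $d$ is even, then $\nu(\alpha)\ge1$. If $i=0$ and $\alpha=[M]$, then $\nu(\alpha)\ge d+1-2\dim M$.
\end{lem}

\begin{proof}
The first assertion follows from Lemma~\ref{constant}. Suppose that $2a-i=d-1$. If $i\ge1$, then $2a>d-1$, so $\alpha^a$ is constant by the same lemma. If $i=0$, then $d$ must be odd. This proves the second assertion.

For the third, shrink $Y$ so that $M$ extends to a coherent sheaf of the same dimension. By \eqref{support}, $\alpha^a=0$ unless $a\ge d-\dim M$.
\end{proof}

\begin{prop}\label{compatible}
If $\alpha\in G_i(A)$ and $\beta\in G_j(A)$, then $\ch^s\theta_{i,j}(\alpha,\beta)=0$ for all $s<\nu(\alpha)+\nu(\beta)$.
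\end{prop}

\begin{proof}
The tangent bundle of $V$ is trivial. That of $U$ is stably trivial, because $df$ trivializes the conormal bundle. So $\tau=\ch$ on both schemes.

Choose $\tilde\alpha$ with $\partial\tilde\alpha=\alpha$, and let
$$\xi^a\in H^{2a-i+1}(k,\cV(a+1))$$
be the image of the component of $\ch(\tilde\alpha)$ of weight $a+1$. Under $\tau$ and restriction to the origin, $\partial$ becomes $\pm\res$ and $\partial_\m$ becomes $\pm\tr$. Thus $\res(\xi^a)=\pm\alpha^a$, and the components of $\partial(\{f\}\tilde\alpha)$ are the classes $\pm\spe(\xi^a)$. Since $\ch$ is multiplicative on $U$, we obtain
$$\ch\theta_{i,j}(\alpha,\beta)=\sum_{a,b}\pm\bigl\langle\spe(\xi^a),\beta^b\bigr\rangle.$$
The term indexed by $(a,b)$ has cohomological degree
$$(2a-i+1)+(2b-j)+1-2d=\bigl(2a-i-(d-1)\bigr)+\bigl(2b-j-(d-1)\bigr).$$
By Lemma~\ref{kill}, this term is zero if $\alpha^a$ or $\beta^b$ is constant. Every remaining term has degree at least $\nu(\alpha)+\nu(\beta)$.
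\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(1) Since $j\ge1$, Lemma~\ref{nu} gives
$$\nu([M])+\nu(\beta)\ge d+2-2\dim M\ge j+1.$$
By Proposition~\ref{compatible}, $\ch^s\theta_{0,j}([M],\beta)=0$ for $s\le j$. The components with $s>j$ vanish by \eqref{adams}.

(2) In each of the three cases, Lemma~\ref{nu} gives $\nu(\alpha)\ge1$, so $\ch^0\theta_{i,j}(\alpha,\beta)=0$. If $d$ is even or $j\ge1$, then $\nu(\beta)\ge1$ as well, and $\ch^1\theta_{i,j}(\alpha,\beta)=0$. In the one remaining situation $i=j=0$, and the Chern character on $K_0(k)$ has no component of odd degree.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The ring $A$ is a filtered colimit, along flat maps, of its models over finitely generated subfields of $k$. Localization sequences are compatible with flat base change. We may therefore descend $f$, $\tilde\alpha$, $\beta$ and $M$, and assume that $k$ is finitely generated. Put $r=i+j$ and take $\ell$ odd. By Theorem~\ref{main}(2), it suffices to show that an element of $K_r(k)$ killed by $\ch^0$ and $\ch^1$ is torsion.

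For $r=0$ this is clear. For $r=1$ it follows from Kummer theory, because $k^\times$ is the product of a finite group and a free abelian group.

Finally, let $k$ be a number field and $r\ge2$. If $r$ is even, then $K_r(k)$ is torsion by Borel's theorem \cite{Bo}. If $r=2w-1$, then $K_r(k)\otimes\Q\to H^1(k,\Ql(w))$ is injective by a theorem of Soul\'e \cite{So81}.
\end{proof}

\section{Proof of Theorem~\ref{sharp}}\label{examples}

\subsection{The pairing on a cone}
Let $f$ be homogeneous of degree $N$, defining a smooth hypersurface $Z\subseteq\PP^d_k$. Let $\tilde X$ be the blow-up of $\Spec Q$ at the origin, $D\cong\PP^d$ its exceptional divisor, and $\pi\colon\tilde X\to\PP^d$ the projection. The strict transform of the cone is $\tilde Y=\pi^{-1}(Z)$, and it meets $D$ transversally in $Z$.

For $b\in K_j(Z)$, let $b^\sharp\in G_j(A)$ be obtained by pushing $\pi^*b$ forward from $\tilde Y$ to the cone. For $P\in Z(k)$, let $M_P$ be the local ring at the origin of the corresponding line, and let $b(P)\in K_j(k)$ be the restriction of $b$ to $P$.

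\begin{lem}\label{cone}
For $P,O\in Z(k)$ and $b\in K_j(Z)$,
$$\theta_{0,j}\bigl([M_P]-[M_O],b^\sharp\bigr)=\pm N\bigl(b(P)-b(O)\bigr).$$
\end{lem}

\begin{proof}
We work on the whole affine cone, so that $V=\tilde X\setminus(D\cup\tilde Y)$ and $U=\tilde Y\setminus Z$. The class $a=[\mathcal O_P]-[\mathcal O_O]\in K_0(Z)$ maps to zero in $K_0(\PP^d)$. It is therefore the boundary of some $\bar a\in K_1(\PP^d\setminus Z)$. Put $\tilde\alpha=(\pi^*\bar a)|_V$.

The classes $\partial\tilde\alpha$ and $[M_P]-[M_O]$ agree on $U$, so they differ by a multiple of $[k]$. The sequence $0\to M_P\to M_P\to k\to0$ shows that $[k]=0$ in $G_0(A)$. Thus $\tilde\alpha$ may be used in Definition~\ref{def}.

The boundary of $\{f\}\tilde\alpha$ in $G_1(D\cup\tilde Y)$ restricts, away from $Z$, to a pair
$$(\sigma,\sigma')\in K_1(U)\oplus K_1(D\setminus Z).$$
Here $\sigma=\partial(\{f\}\tilde\alpha)|_U$. Since $\pi^*\bar a$ is defined along $D\setminus Z$, where $f$ vanishes to order $N$, we have $\sigma'=\pm N\bar a$. The pair extends across $Z$, so the boundaries of $\sigma$ and $\sigma'$ in $K_0(Z)$ add up to zero. Hence $\partial_Z\sigma=\pm Na$.

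Finally, $\partial_\m$ is the composite of $\partial_Z$ with the pushforward $p_*$ along $p\colon Z\to\Spec k$. Therefore
\[\partial_\m(\sigma\cdot\pi^*b)=\pm p_*\bigl((\partial_Z\sigma)\,b\bigr)=\pm N\bigl(b(P)-b(O)\bigr).\qedhere\]
\end{proof}

\subsection{A symbol on the Dwork family}
Fix $j\ge2$ and put $N=j+1$. Let $T\subseteq\PP^j$ be the standard torus, and let
$$\gamma=\{x_1/x_0\}\cdots\{x_j/x_0\}\in K_j(T).$$
Over a field of characteristic zero, consider the hypersurfaces
$$Z_t\colon\quad x_0^N+\dots+x_j^N=t\,x_0\cdots x_j.$$
They are smooth when $t^N\ne N^N$.

\begin{lem}\label{steinberg}
Let $W$ be the subvariety of $\mathbb G_m^j$ defined by $v_1+\dots+v_j=1$. Then $\{v_1\}\cdots\{v_j\}=0$ in $K_j(W)$.
\end{lem}

\begin{proof}
We first record two facts about the complement $C$ of an affine hyperplane arrangement:
\begin{itemize}
\item $K_*(C)$ is generated, as an algebra over the $K$-theory of the ground field, by the classes of the defining linear polynomials;
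\item removing one more hyperplane $H=\{h=0\}$ induces an injection $K_*(C)\to K_*(C\setminus H)$.
\end{itemize}
Argue by induction on the number of hyperplanes, starting from homotopy invariance. The first fact for $C\cap H$ shows that $K_*(C)\to K_*(C\cap H)$ is onto. Since $[\mathcal O_{C\cap H}]=0$ in $K_0(C)$, the projection formula shows that the pushforward $K_*(C\cap H)\to K_*(C)$ is zero. So the localization sequence breaks into short exact sequences, and the boundary map is already onto on $\{h\}\cdot K_*(C)$. This proves the second fact for $C$ and the first for $C\setminus H$.

We may therefore replace $W$ by the open subset on which all partial sums $v_1+\dots+v_r$ are units. Put $s=v_1+\dots+v_{j-1}$. The Steinberg relation gives $\{s\}\{v_j\}=0$, so
$$\{v_1\}\cdots\{v_j\}=\{v_1/s\}\cdots\{v_{j-1}/s\}\cdot\{v_j\}.$$
The units $v_1/s,\dots,v_{j-1}/s$ add up to $1$. The product vanishes by induction on $j$, the base case being $\{1\}=0$.
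\end{proof}

\begin{lem}\label{extend}
A nonzero multiple of $\gamma|_{Z_t\cap T}$ extends to $G_j(Z_t)$.
\end{lem}

\begin{proof}
Let $B=\PP^j\setminus T$. The scheme $Z_t\cap B$ is an effective Cartier divisor on $B$, and it does not depend on $t$. Localization sequences are compatible with Tor-independent base change. So the boundary of $\gamma|_{Z_t\cap T}$ in $G_{j-1}(Z_t\cap B)$ is the restriction to this divisor of the boundary of $\gamma$ in $G_{j-1}(B)$. In particular, it is independent of $t$.

It remains to see that this boundary is torsion when $t=0$. On $Z_0\cap T$, the units $v_r=-(x_r/x_0)^N$ add up to $1$. By Lemma~\ref{steinberg}, the product of their classes is zero. This product differs from $N^j\gamma|_{Z_0\cap T}$ by a multiple of $\{-1\}$, so $\gamma|_{Z_0\cap T}$ is torsion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Let $k_0=\Q(\zeta)$, where $\zeta^N=-1$, and let $k=k_0(y_1,\dots,y_j)$ be a rational function field. Put
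$$t=\frac{1+y_1^N+\dots+y_j^N}{y_1\cdots y_j}.$$
Since $t$ is transcendental over $k_0$, the hypersurface $Z=Z_t$ is smooth. Let $A$ be the local ring at the vertex of the cone over $Z$; it has dimension $d=j$. The hypersurface $Z$ contains the points
$$P=(1:y_1:\dots:y_j),\qquad O=(1:\zeta:0:\dots:0).$$

By Lemma~\ref{extend}, there is a class $b\in K_j(Z)$, defined over $k_0(t)$, that restricts to $c\gamma$ on $Z\cap T$ for some integer $c\ne0$. Then $b(P)=c\{y_1\}\cdots\{y_j\}$, and $b(O)$ comes from $K_j(k_0(t))$.

Map $\ch^j$ of these two classes to
$$\Bigl(\varprojlim_nH^j\bigl(\overline\Q(y_1,\dots,y_j),\Z/\ell^n(j)\bigr)\Bigr)\otimes\Q.$$
The image of $\ch^jb(O)$ is zero, because $\overline\Q(t)$ has cohomological dimension one and $j\ge2$. The image of $\ch^jb(P)$ is $\pm c\,[y_1]\cup\dots\cup[y_j]$. This is nonzero, since its iterated residue along $y_1=\dots=y_j=0$ is $\pm c$.

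By Lemma~\ref{cone},
$$\ch^j\theta_{0,j}\bigl([M_P]-[M_O],b^\sharp\bigr)\ne0.$$
Hence $\ch^j\theta_{0,j}([M],b^\sharp)\ne0$ for $M=M_P$ or for $M=M_O$. Both modules have dimension one, so $2\dim M=2=d+2-j$.
\end{proof}

\end{document}
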